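\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PB}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nearest points and polytope decompositions]
{Nearest points and weighted decompositions of simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted polytope decompositions of Agapito and Godinho by sorting the faces of a simple polytope according to their points nearest to a given point. The Euler-Maclaurin formula with remainder is recovered as an application.
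\end{abstract}

\maketitle

\section{Introduction}

Localization theorems for torus actions turn, on a toric manifold, into identities between a polytope and a signed collection of cones. Instances can be found in the work of Agapito \cite{A1}, Agapito-Godinho \cite{AG1} and Harada-Karshon \cite{HK}. Such identities usually hold for polytopes that come from no manifold, and so they call for elementary proofs.

This paper gives such a proof for the main theorem of \cite{AG1} (Theorem 4.1 there, Theorem~\ref{thm:main} below). That theorem was suggested by Paradan's localization formula \cite{P}. It decomposes the weighted characteristic function of a simple\footnote{That is, the normals to the facets through any one point of the polytope are linearly independent.} polytope $P$ by projecting a generic point $\eps$ onto the faces and flipping the tangent cones away from $\eps$. In Section~\ref{se:critical} we describe the point of each face that is nearest to $\eps$. In Section~\ref{se:decompositions} we deduce that the signed sum of cones, once multiplied out, does not involve $\eps$ at all. This is true for \emph{every} $\eps$, generic or not. To evaluate the sum at a point $x$ we may therefore put $\eps=x$, and then at most one term survives. The second decomposition of \cite{AG1} follows in a few more lines (Theorem~\ref{thm:second}).

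Two classical formulas lie behind these results. The Brianchon-Gram formula uses the tangent cones at all the faces, and is usually proved by computing the Euler characteristic of the faces visible from a point. The Lawrence-Varchenko formula (see \cite{L} and \cite{V}) uses the cones at the vertices, flipped according to a linear function. One way to prove it is to adapt the linear function to the point $x$ and then check that nothing changes when a wall is crossed, as Karshon, Sternberg and Weitsman \cite{KSW} and Agapito \cite{A1} do. The proof in \cite{AG1}, the only one we know for the full statement of Theorem~\ref{thm:main}, is of this kind.\footnote{A sequel \cite{AG2}, which we have not consulted, concerns non-simple polytopes.} Another way, due to Lawrence and explained by Haase \cite{H} and, with weights, by Agapito \cite{A2}, is to assume the Brianchon-Gram formula and group its faces by the vertex at which the linear function is extremal. We borrow the idea of adapting the parameter to $x$ from the first method and the idea of grouping faces from the second. When the distance to $\eps$ replaces the linear function, the grouping makes wall crossing unnecessary, and the choice $\eps=x$ makes the Brianchon-Gram formula unnecessary. Both classical formulas, for simple polytopes, come out as consequences (cf. Remark~\ref{rmk:classical}).

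Finally, in Section~\ref{se:EML}, we recover the Euler-Maclaurin formula with remainder of \cite{AG1} (Theorem~\ref{thm:EML}). There we follow the method of \cite{KSW}, \cite{AW} and \cite{AG1}. The earlier sections do not depend on it.

\section{Critical set of the function $\|x-\eps\|^2$}\label{se:critical}

Let $P\subset\R^d$ be a compact convex simple polytope of dimension $d$, given by one inequality for each facet:
\[
\ell_j(x):=\langle\eta_j,x\rangle+c_j\ge0,\qquad j=1,\dots,N.
\]
For $p\in P$ and $J\subseteq\{1,\dots,N\}$ we put
\[
J(p):=\{j\mid \ell_j(p)=0\},\quad F_J:=\{p\in P\mid J\subseteq J(p)\},\quad
\K:=\{J\mid F_J\ne\varnothing\}.
\]
Since $P$ is simple, the vectors $\eta_j$, $j\in J(p)$, are linearly independent. The sets $F_J$ with $J\in\K$ are the nonempty faces of $P$, each listed once, and $\dim F_J=d-|J|$. Let $\eps$ be any point of $\R^d$.

\begin{Definition}
A point $p\in P$ is \emph{critical} for $\eps$ if
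\begin{equation}\label{eq:critical}
p-\eps=\sum_{j\in J(p)}\lambda_j\eta_j
\end{equation}
for some (necessarily unique) real numbers $\lambda_j$. In that case we set
\[
J^-(p):=\{j\in J(p)\mid\lambda_j<0\},\qquad J^+(p):=\{j\in J(p)\mid\lambda_j\ge0\}.
\]
The set of critical points is denoted by $\Cr(\eps)$.
\end{Definition}

Equation \eqref{eq:critical} says that $p$ is the orthogonal projection of $\eps$ onto the affine span of $F_{J(p)}$, the face that has $p$ in its relative interior. In particular, $\Cr(\eps)$ is finite. The next lemma is a form of the Karush-Kuhn-Tucker conditions of convex optimization.

\begin{Lemma}\label{le:nearest}
For each $J\in\K$ there is exactly one $p\in\Cr(\eps)$ with
\[
J^-(p)\subseteq J\subseteq J(p),
\]
namely the point of $F_J$ nearest to $\eps$.
\end{Lemma}

\begin{proof}
Exactly one $p\in F_J$ satisfies
\begin{equation}\label{eq:nearest}
\langle p-\eps,y-p\rangle\ge0\quad\text{for all }y\in F_J.
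\end{equation}
Indeed, a nearest point does so by convexity, and adding the inequalities for two such points $p,p'$ gives $-\|p-p'\|^2\ge0$.

Now take any $p\in F_J$, that is, any $p\in P$ with $J\subseteq J(p)$. Complete the forms $\langle\eta_j,\cdot\rangle$, $j\in J(p)$, to a system of linear coordinates. The vectors $y-p$ with $y\in F_J$ generate the cone in which the coordinates indexed by $J$ are zero, those indexed by $J(p)\setminus J$ are nonnegative, and the added ones are free. So \eqref{eq:nearest} holds if and only if the form $\langle p-\eps,\cdot\rangle$ does not involve the added coordinates and has nonnegative coefficients on $J(p)\setminus J$. This says that $p$ is critical and $J^-(p)\subseteq J$.
\end{proof}

\section{Polytope decompositions}\label{se:decompositions}

We first recall the objects that appear in \cite{AG1} and express them through the functions $\ell_j$. Let $\PB$ be the set of affine spans of the nonempty faces of $P$, including $\R^d$. For $\Delta\in\PB$, let $J_\Delta\in\K$ be the index set of the face $\Delta\cap P$ and let $\beta(\eps,\Delta)$ be the orthogonal projection of $\eps$ onto $\Delta$. Put $\varphi(\eps,\Delta)=1$ if $\beta(\eps,\Delta)\in P$, and $\varphi(\eps,\Delta)=0$ otherwise. The union of the \emph{Paradan regions} is the set $W$ of those $\eps$ for which no $\beta(\eps,\Delta)$ lies on the relative boundary of the corresponding face $\Delta\cap P$. Thus, for $\eps\in W$, we have a bijection
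\begin{equation}\label{eq:bijection}
\{\Delta\in\PB\mid\varphi(\eps,\Delta)=1\}\longrightarrow\Cr(\eps),\qquad
\Delta\longmapsto p=\beta(\eps,\Delta),
\end{equation}
under which $J_\Delta=J(p)$.

\subsection{Tangent cones}
The vectors $\eta_j$, $j\in J_\Delta$, form a basis of $\Delta^\perp$. The vectors $\alpha_{\Delta,j}\in\Delta^\perp$ of the dual basis are the \emph{generators} of the tangent cone
\[
\bfC_\Delta=\Delta+\sum_{j\in J_\Delta}\R_{\ge0}\,\alpha_{\Delta,j}
=\{x\mid\ell_j(x)\ge0\text{ for }j\in J_\Delta\}.
\]

\subsection{Polarization}
The \emph{polarized tangent cone} $\bfC^\sharp_\Delta$ is obtained by reversing the generators that pair negatively with $\beta(\eps,\Delta)-\eps$. Their number is denoted by $m_\Delta$. Let $\eps\in W$ and let $\Delta$ correspond to $p$ under \eqref{eq:bijection}. By \eqref{eq:critical}, the pairings are $\langle p-\eps,\alpha_{\Delta,j}\rangle=\lambda_j$. None of them is zero: if $\lambda_j=0$, then $p$ would also be the projection of $\eps$ onto the span of $F_{J(p)\setminus\{j\}}$, and it lies on the relative boundary of that face. We see that $m_\Delta=|J^-(p)|$ and that $\bfC^\sharp_\Delta$ is the cone
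\[
\bfC^\sharp_p:=\{x\mid \ell_j(x)\ge0\text{ for }j\in J^+(p),\ \ \ell_j(x)\le0\text{ for }j\in J^-(p)\}.
\]
This last definition makes sense for every $\eps\in\R^d$ and $p\in\Cr(\eps)$.

\subsection{Weighted characteristic functions}
Fix arbitrary $q_1,\dots,q_N\in\C$. A facet of $P$, or of one of these cones, has weight $q_j$ if it comes from the inequality $\ell_j\ge0$, and weight $1-q_j$ if it comes from $\ell_j\le0$. The \emph{weighted characteristic function} $\bfone^w$ of the polytope or cone is zero outside it. At each of its points, $\bfone^w$ is the product of the weights of the facets through that point. We use the weighted Heaviside functions (cf. \cite{VG})
\[
u_j(x):=\begin{cases}1&\text{if }\ell_j(x)>0,\\ q_j&\text{if }\ell_j(x)=0,\\ 0&\text{if }\ell_j(x)<0.\end{cases}
\]
An inequality $\ell_j\ge0$ contributes the factor $u_j$ to $\bfone^w$, and $\ell_j\le0$ contributes $1-u_j$. The signed cone at a critical point $p$ is therefore
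\begin{equation}\label{eq:term}
T_p:=(-1)^{|J^-(p)|}\,\bfone^w_{\bfC^\sharp_p}
=\prod_{j\in J^+(p)}u_j\prod_{j\in J^-(p)}(u_j-1).
\end{equation}

\subsection{Decomposition formulas}
We can now prove \cite[Theorem 4.1]{AG1}, together with an extension to nongeneric $\eps$.

\begin{Theorem}\label{thm:main}
Let $P\subset\R^d$ be a compact convex simple polytope of dimension $d$, with arbitrary complex weights on its facets. For every $\eps\in\R^d$,
\begin{equation}\label{eq:general}
\bfone^w_P=\sum_{p\in\Cr(\eps)}T_p.
\end{equation}
In particular, for every $\eps\in W$,
\begin{equation}\label{eq:AG}
\bfone^w_P=\sum_{\Delta\in\PB}(-1)^{m_\Delta}\varphi(\eps,\Delta)\,\bfone^w_{\bfC^\sharp_\Delta}.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq:bijection} and \eqref{eq:term}, it is enough to prove \eqref{eq:general}.

\textbf{Step 1:} \emph{The sum does not depend on $\eps$.} Write $u_j=1+(u_j-1)$ for $j\in J^+(p)$ and expand \eqref{eq:term}. This gives
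\begin{equation}\label{eq:expand}
\sum_{p\in\Cr(\eps)}T_p
=\sum_{p\in\Cr(\eps)}\ \sum_{J^-(p)\subseteq J\subseteq J(p)}\ \prod_{j\in J}(u_j-1)
=\sum_{J\in\K}\,\prod_{j\in J}(u_j-1),
\end{equation}
since every subset of a $J(p)$ is in $\K$ and, by Lemma~\ref{le:nearest}, every $J\in\K$ occurs exactly once.

\textbf{Step 2:} \emph{Formula \eqref{eq:general} holds at the point $x$ when $\eps=x$.} If $p\in\Cr(x)$ and $p\ne x$, then
\[
\sum_{j\in J(p)}\lambda_j\ell_j(x)=\sum_{j\in J(p)}\lambda_j\langle\eta_j,x-p\rangle=-\|x-p\|^2<0,
\]
so $\lambda_j\ell_j(x)<0$ for some $j$. Either $\lambda_j>0$ and $u_j(x)=0$, or $\lambda_j<0$ and $u_j(x)=1$. In both cases $T_p(x)=0$. Only $p=x$ can contribute. If $x\notin P$, there is no such term and the sum is $0$. If $x\in P$, then $x$ is critical with all $\lambda_j=0$, and the sum is $T_x(x)=\prod_{j\in J(x)}q_j=\bfone^w_P(x)$.
\end{proof}

\begin{Remark}
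The proof also shows that
\begin{equation}\label{eq:IE}
\bfone^w_P=\sum_{J\in\K}\,\prod_{j\in J}(u_j-1).
\end{equation}
When all $q_j=1$, this is the known inclusion-exclusion formula over the faces of a polyhedron (see Naiman-Wynn \cite{NW} and Edelsbrunner \cite{E}). Lemma~\ref{le:nearest} partitions $\K$ into intervals. Its analogue for a generic linear function is the familiar partition given by a shelling of the dual polytope (see \cite[Chapter 8]{Z}), which is the grouping used in \cite{H} and \cite{A2}.
\end{Remark}

\subsection{Other decomposition formulas}
Let $\bfC^\flat_\Delta$ be the tangent cone polarized by the opposite vector $\eps-\beta(\eps,\Delta)$, and let $m^\flat_\Delta$ be the number of generators reversed. The following is \cite[Theorem 4.2]{AG1}.

\begin{Theorem}\label{thm:second}
For $P$ as in Theorem~\ref{thm:main} and every $\eps\in W$,
\begin{equation}\label{eq:second}
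\bfone^w_P=\sum_{\Delta\in\PB}(-1)^{m^\flat_\Delta+\dim\Delta}\varphi(\eps,\Delta)\,\bfone^w_{\bfC^\flat_\Delta}.
\end{equation}
\end{Theorem}

\begin{proof}
The term that corresponds to $p\in\Cr(\eps)$ is
\[
(-1)^{d-|J(p)|}\prod_{j\in J^-(p)}u_j\prod_{j\in J^+(p)}(u_j-1)
=\sum_{J^-(p)\subseteq J\subseteq J(p)}(-1)^{d-|J|}\prod_{j\in J}u_j.
\]
By Lemma~\ref{le:nearest}, the right hand side of \eqref{eq:second} equals
\begin{equation}\label{eq:BG}
\sum_{J\in\K}(-1)^{d-|J|}\prod_{j\in J}u_j=\sum_{\Delta\in\PB}(-1)^{\dim\Delta}\,\bfone^w_{\bfC_\Delta},
\end{equation}
so it suffices to treat one $\eps\in W$. Choose $\xi$ orthogonal to no edge of $P$. For large $t>0$, the projections of $\pm t\xi$ onto every $\Delta$ of positive dimension lie outside $P$. Hence both points are in $W$, and their critical points are the vertices. The generators at a vertex $v$ are edge vectors, so for large $t$ the numbers $\langle v-t\xi,\alpha_{v,j}\rangle$ and $\langle v+t\xi,\alpha_{v,j}\rangle$ have opposite signs. Thus \eqref{eq:second} for $t\xi$ is, term by term, \eqref{eq:AG} for $-t\xi$.
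\end{proof}

\begin{Remark}\label{rmk:classical}
Formula \eqref{eq:AG} for $\eps=-t\xi$ is the weighted Lawrence-Varchenko formula with polarizing vector $\xi$. The equality of $\bfone^w_P$ with \eqref{eq:BG} is the weighted Brianchon-Gram formula of \cite{A2}. We have obtained both for every simple polytope.
\end{Remark}

\section{The weighted Euler-Maclaurin formula}\label{se:EML}

Assume now that the vertices of $P$ lie in $\Z^d$. We take the $\eta_j$ primitive in $\Z^d$, so that $c_j\in\Z$, and we fix an integer $k\ge1$.

\subsection{Formulas in one variable}
For a root of unity $z$ and $q\in\C$, let $\bfN^z_q(S)$ be the Taylor polynomial of order $k$ at $S=0$ of $(q-1)S+S/(1-ze^{-S})$. Directly from this definition,
\begin{equation}\label{eq:N}
\bfN^{1/z}_{1-q}(-S)=\bfN^z_q(S),\qquad \bfN^1_q(0)=1,\qquad \bfN^z_q(0)=0\ \text{ if }z\ne1.
\end{equation}
Put $Q_{1,1}(t)=t-\lfloor t\rfloor-\frac12$, and $Q_{1,z}(t)=z^{\lfloor t\rfloor+1}/(1-z)$ for $z\ne1$. Let $Q_{m+1,z}$ be the primitive of $Q_{m,z}$ with mean zero. All these functions are bounded and periodic. For $g\in C^k_c(\R)$, the classical Euler-Maclaurin formula and its twisted version (see \cite{KSW} and \cite{AW}) state that
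\begin{align}
\sum_{n\in\Z}g(n)&=\int_\R g+(-1)^{k-1}\int_\R Q_{k,1}\,g^{(k)},\label{eq:line}\\
qg(0)+\sum_{n\ge1}z^ng(n)&=\bfN^z_q(\partial_h)\int_{-h}^\infty g\,\Big|_{h=0}
+(-1)^{k-1}\int_0^\infty Q_{k,z}\,g^{(k)}.\label{eq:ray}
\end{align}
(For $k=1$ these follow by integrating over each interval $[n,n+1]$. In that case we keep the linear term of $\bfN^1_q$, which the convention of \cite{AG1} drops.) The first term on the right of \eqref{eq:ray} can also be written as $\int_0^\infty\bfN^z_q(-\partial_t)g\,dt$.

\subsection{The formula for simple integral polytopes}
For $J\in\K$, consider the finite group
\[
\Gamma_J:=\Big\{\gamma\in(\R/\Z)^N\ \Big|\ \gamma_j=0\text{ for }j\notin J,\ \ \sum_j\gamma_j\eta_j\in\Z^d\Big\}.
\]
It is isomorphic to $L_J/\sum_{j\in J}\Z\eta_j$, where $L_J:=\Z^d\cap\sum_{j\in J}\R\eta_j$. Writing $z_j=e^{2\pi i\gamma_j}$, we set
\[
\Gamma:=\bigcup_{J\in\K}\Gamma_J,\qquad
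D:=\sum_{\gamma\in\Gamma}\,\prod_{j=1}^N\bfN^{z_j}_{q_j}(\partial_{h_j}).
\]
This is the operator of \cite[Theorem 5.1]{AG1}, where the elements of $\Gamma$ are sorted by their supports. It has order at most $k$ in each variable. Let $P(h)$ be the polytope defined by the inequalities $\ell_j+h_j\ge0$.

\begin{Theorem}\label{thm:EML}
For $f\in C^{dk}_c(\R^d)$ and $\eps\in\R^d$,
\begin{equation}\label{eq:EML}
\sum_{x\in\Z^d}\bfone^w_P(x)f(x)=D\int_{P(h)}f\,\Big|_{h=0}+\sum_{p\in\Cr(\eps)}(-1)^{|J^-(p)|}R_p(f).
\end{equation}
Here $R_p(f)$, given by \eqref{eq:remainder} below, is a sum of integrals over $\bfC^\sharp_p$ of bounded periodic functions times derivatives of $f$ of orders between $k$ and $dk$. The total remainder is a distribution supported on $P$ and does not depend on $\eps$.
\end{Theorem}

\begin{proof}
Fix $p\in\Cr(\eps)$, number the facets so that $J:=J(p)=\{1,\dots,r\}$, and put $\sigma_j=\pm1$ for $j\in J^\pm(p)$. Choose a basis $\zeta_{r+1},\dots,\zeta_d$ of a complement of $L_J$ in $\Z^d$. We use the coordinates $t_j=\sigma_j\ell_j(x)$ for $j\le r$ and $t_j=\langle\zeta_j,x\rangle$ for $j>r$, and write $g(t)=f(x)$. Then $dt=|\Gamma_J|\,dx$. The points with $t\in\Z^d$ form a lattice containing $\Z^d$, and $\Gamma_J$ is the character group of the quotient. For $j\le r$ we have $\ell_j(x)=\langle\eta_j,x-v\rangle$, where $v\in\Z^d$ is a vertex of $F_J$. So the character given by $\gamma$ is $\prod_{j\le r}z_j^{\sigma_jt_j}$. Its average over $\Gamma_J$ is $1$ if $x\in\Z^d$ and $0$ otherwise.

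Insert this average in the weighted sum of $f$ over $\bfC^\sharp_p$ and sum over one $t_j$ at a time. Use \eqref{eq:ray} with parameters $(z_j,q_j)$ if $j\in J^+(p)$, the same formula with $(z_j^{-1},1-q_j)$ if $j\in J^-(p)$, and \eqref{eq:line} if $j>r$. Let $A_j$ and $B_j$ denote the two terms on the right of the formula used, acting in the variable $t_j$. We get
\[
\sum_{x\in\Z^d}\bfone^w_{\bfC^\sharp_p}(x)f(x)
=\frac1{|\Gamma_J|}\sum_{\gamma\in\Gamma_J}\prod_{j=1}^d(A_j+B_j)\,g.
\]
The terms that contain some $B_j$ add up to
\begin{equation}\label{eq:remainder}
R_p(f):=\frac1{|\Gamma_J|}\sum_{\gamma\in\Gamma_J}\ \sum_{\varnothing\ne I\subseteq\{1,\dots,d\}}\ \prod_{j\notin I}A_j\prod_{j\in I}B_j\,g,
\end{equation}
which has the stated form. Let $\bfC^\sharp_p(h)$ be the cone defined by $\sigma_j(\ell_j+h_j)\ge0$, $j\in J$. By the symmetry in \eqref{eq:N}, the remaining terms add up to
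\[
\sum_{\gamma\in\Gamma_J}\prod_{j\in J}\bfN^{z_j}_{q_j}(\partial_{h_j})\int_{\bfC^\sharp_p(h)}f\,\Big|_{h=0}
=D\int_{\bfC^\sharp_p(h)}f\,\Big|_{h=0}.
\]
The equality comes from the constant terms in \eqref{eq:N}, because the integral does not depend on $h_j$ for $j\notin J$.

For small $h$, the polytope $P(h)$ is simple and has the same set $\K$ as $P$. Now \eqref{eq:expand} is an identity of polynomials in the $u_j$, so we may substitute in it the Heaviside functions of $P(h)$. Together with \eqref{eq:IE} for $P(h)$, this gives
\[
\int_{P(h)}f=\sum_{p\in\Cr(\eps)}(-1)^{|J^-(p)|}\int_{\bfC^\sharp_p(h)}f.
\]
Adding the formulas for the cones with these signs and using \eqref{eq:general}, we obtain \eqref{eq:EML}. The last assertion holds because the other two terms of \eqref{eq:EML} are distributions supported on $P$ that do not involve $\eps$.
\end{proof}

\end{document}
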